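# A short proof of the extreme value limit for change-point tests in polynomial regression

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the Gumbel limit theorem of Aue, Horváth, Hušková and Kokoszka for the likelihood ratio test for a break in a polynomial trend. The degree is arbitrary and the assumptions on the errors are the original ones. No extreme value theory is used: optional stopping of a single martingale produces both the limit law and its normalization. The proof also shows that the published centering is too small by $(p+1)\log 2$, where $p$ is the degree.

*Keywords:* change-point analysis; Darling–Erdős theorem; method of mixtures; optional stopping; polynomial regression

## 1. Introduction

When the date of a structural break is unknown, the likelihood ratio is maximized over all possible dates, and its null distribution is usually found from extreme value theory; see Csörgő and Horváth (1997). This note treats the polynomial regression

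$$y_i=\mathbf x_i^T\boldsymbol\beta_i+\varepsilon_i,\qquad \mathbf x_i=(1,i/n,\dots,(i/n)^p)^T,\qquad 1\le i\le n, \tag{1.1}$$

of fixed degree $p\ge0$. The null hypothesis is

$$H_0:\ \boldsymbol\beta_1=\dots=\boldsymbol\beta_n,$$

and under the alternative the coefficient vector jumps once.

For $p=0$, the underlying limit theorem is that of Darling and Erdős (1956), of which Khoshnevisan *et al.* (2005) found a short proof by excursion theory. Trends were studied by Jarušková (1998, 1999) and Albin and Jarušková (2003), using the theory of high exceedances of stationary processes. Aue *et al.* (2008) treated (1.1) for all $p$. Their proof has two parts. A chain of thirteen lemmas reduces the statistic to Wiener integrals of Legendre polynomials, and the extremes of these integrals are then taken from a separate paper, Aue *et al.* (2009).

We replace both parts. The reduction keeps the usual splitting of the time range and the integration by parts of Aue *et al.* (2008), but a rescaling of the regressors removes their Gram–Schmidt computations. The Gaussian limit theorem, which is the main difficulty, is obtained from an exact identity for a first passage time and one soft estimate. We need no tail asymptotics for suprema, no Pickands-type constant and no normal comparison inequality.

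The martingale behind the identity is classical. It is a mixture of likelihood ratios in the sense of Robbins and Siegmund (1970); see de la Peña *et al.* (2009) for multivariate mixtures and Wang and Ramdas (2023) for improper ones. Mixtures were applied to square-root boundaries by Shepp (1967) and to repeated significance tests by Lai and Siegmund (1977). Exponential limits for passage times are also familiar from sequential detection, as in Pollak and Tartakovsky (2009). What appears to be new is that, when the martingale is started at a variable time, it gives an asymptotically closed equation for the law of the passage time.

Section 2 contains the statements, and Section 3 discusses the corrected centering. The proofs occupy Sections 4 and 5.

## 2. Assumptions and results

Put $d=p+1$, let $\hat{\boldsymbol\beta}_n$ be the least squares estimator from the full sample, and write

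$$\mathbf C_k=\sum_{i\le k}\mathbf x_i\mathbf x_i^T,\qquad \tilde{\mathbf C}_k=\mathbf C_n-\mathbf C_k,\qquad \mathbf S_k=\sum_{i\le k}\mathbf x_i(y_i-\mathbf x_i^T\hat{\boldsymbol\beta}_n).$$

The test statistic is

$$T_n=\frac1{\sigma^2}\max_{p<k<n-p}L_k,\qquad L_k=\mathbf S_k^T\mathbf C_k^{-1}\mathbf C_n\tilde{\mathbf C}_k^{-1}\mathbf S_k.$$

The assumptions are exactly those of Aue *et al.* (2008). First,

$$\mathrm E\varepsilon_i=0,\qquad \mathrm E\varepsilon_i^2=\sigma^2>0,\qquad \mathrm E\varepsilon_i\varepsilon_j=0\quad(i\ne j). \tag{2.1}$$

Second, for each $n$ there are independent standard Brownian motions $W_{1,n}$ and $W_{2,n}$ such that, for some $\Delta>0$,

$$\max_{1\le k\le n/2}k^{\Delta-1/2}\Big|\sum_{i=1}^k\varepsilon_i-\sigma W_{1,n}(k)\Big|=\mathcal O_P(1), \tag{2.2}$$

$$\max_{n/2<k<n}(n-k)^{\Delta-1/2}\Big|\sum_{i=k+1}^n\varepsilon_i-\sigma W_{2,n}(n-k)\Big|=\mathcal O_P(1). \tag{2.3}$$

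Define the centering

$$g(n)=2\log\log n+(p+1)\log\log\log n-2\log\frac{\Gamma((p+1)/2)}{p+1}. \tag{2.4}$$

**Theorem 2.1.** *Assume* (1.1), (2.1)–(2.3) *and* $H_0$. *Then, for every real* $x$,

$$\lim_{n\to\infty}P\{T_n\le x+g(n)\}=\exp(-2e^{-x/2}).$$

This is Theorem 2.2 of Aue *et al.* (2008) with one necessary correction. Their statement has an additional factor $2^{(p+1)/2}$ in front of the Gamma function, and with that factor it is false; see Section 3.

To state the Gaussian counterpart, let $W$ be a standard Brownian motion. Let $\mathbf h$ be a column vector whose $d$ entries are polynomials of degree at most $p$, orthonormal in $L^2[0,1]$. For $t>0$, set

$$\mathbf G(t)=\int_0^t\mathbf h(s)\,\mathrm dW(s),\qquad \mathbf C(t)=\int_0^t\mathbf h(s)\mathbf h(s)^T\,\mathrm ds,\qquad Q(t)=\mathbf G(t)^T\mathbf C(t)^{-1}\mathbf G(t).$$

**Theorem 2.2.** *Let*

$$\tau_u=\inf\{t\ge1:Q(t)\ge u\},\qquad \mu(u)=\frac d{\Gamma(d/2)}\Big(\frac u2\Big)^{d/2}e^{-u/2}.$$

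*As* $u\to\infty$, *the law of* $\mu(u)\log\tau_u$ *converges to the standard exponential law. Consequently, if* $u\to\infty$ *and* $\mu(u)\log T\to\ell\in(0,\infty)$, *then*

$$P\Big\{\sup_{1\le t\le T}Q(t)<u\Big\}\to e^{-\ell}.$$

## 3. Application to critical values

By Theorem 2.1, the critical value for asymptotic level $\alpha$ is $g(n)-2\log(-\frac12\log(1-\alpha))$. The centering printed in Aue *et al.* (2008) equals $g(n)-d\log2$, and for it Theorem 2.1 gives

$$\lim_{n\to\infty}P\{T_n\le x+g(n)-d\log2\}=\exp\big(-2^{1+d/2}e^{-x/2}\big).$$

The resulting test has asymptotic level $1-(1-\alpha)^{2^{d/2}}$. This concerns the limit only and does not say which centering works better at a given sample size.

The extra factor enters their proof at the last step, where the Gaussian limit theorem is quoted. Two earlier results, neither of which is used below, confirm (2.4).

For $p=0$ we have $Q(t)=W^2(t)/t$, and the Darling–Erdős theorem reads

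$$P\Big\{\sqrt{2\log\log T}\sup_{1\le t\le T}\sqrt{Q(t)}\le x+2\log\log T+\tfrac12\log\log\log T-\tfrac12\log\pi\Big\}\to\exp(-e^{-x}).$$

Squaring gives the constant $-\log\pi=-2\log\Gamma(1/2)$ of (2.4). The printed constant is $-\log(2\pi)$.

For $p=1$, Albin and Jarušková (2003) proved that, as $u\to\infty$,

$$P\Big\{\sup_{\exp(-e^{u/2}/u)\le t\le1}Q(t)>u+2x\Big\}\to1-\exp(-e^{-x}).$$

This agrees with the rate $\mu(u)=ue^{-u/2}$ of Theorem 2.2. The printed centering corresponds to half that rate.

## 4. Gaussian approximation of the test statistic

We write $|\cdot|$ for the Euclidean norm and its operator norm, and $K$ for constants depending only on $p$.

We start with some elementary properties of $Q$. We have $\mathbf h(ts)=\mathbf B_t\mathbf h(s)$ for a matrix $\mathbf B_t$ similar to $\operatorname{diag}(1,t,\dots,t^p)$. Since $\mathbf C(1)=\mathbf I$, it follows that $\mathbf C(t)=t\mathbf B_t\mathbf B_t^T$. Hence

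$$\det\mathbf C(t)=t^{d^2},\qquad Q(t)=|\mathbf Z(t)|^2,\quad\text{where }\ \mathbf Z(t)=t^{-1/2}\int_0^t\mathbf h(s/t)\,\mathrm dW(s). \tag{4.1}$$

By Brownian scaling, $Q(c\,\cdot)$ has the same law as $Q$ for every $c>0$.

If $F(0)=0$ and $F$ is a Brownian path, a right-continuous step function or a difference of the two, integration by parts gives

$$\Big|\int_{(0,t]}\mathbf h(s/r)\,\mathrm dF(s)\Big|\le K\sup_{s\le t}|F(s)|,\qquad 0<t\le r. \tag{4.2}$$

In particular, $\mathrm E\sup_{1\le t\le e}Q^2(t)<\infty$. Covering $[a,b]$ by intervals of the form $[c,ec]$, we obtain

$$\mathrm E\sup_{a\le t\le b}Q^2(t)\le K\big(1+\log(b/a)\big),\qquad 0<a\le b. \tag{4.3}$$

For the rest of this section, the hypotheses of Theorem 2.1 are in force. We may take $\sigma=1$ and, after decreasing it, $\Delta<1/2$. An invertible linear change of the regressors does not affect $L_k$, so we also take $\mathbf x_i=\mathbf h(i/n)$.

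Let $\mathbf v_k=\sum_{i\le k}\mathbf x_i\varepsilon_i$ and $\tilde{\mathbf v}_k=\mathbf v_n-\mathbf v_k$. Then

$$\mathbf S_k=\mathbf v_k-\mathbf C_k\mathbf C_n^{-1}\mathbf v_n=-(\tilde{\mathbf v}_k-\tilde{\mathbf C}_k\mathbf C_n^{-1}\mathbf v_n),\qquad \mathbf C_k^{-1}\mathbf C_n\tilde{\mathbf C}_k^{-1}=\mathbf C_k^{-1}+\tilde{\mathbf C}_k^{-1}.$$

Expanding the two quadratic forms yields

$$L_k=U_k+\tilde{\mathbf v}_k^T\tilde{\mathbf C}_k^{-1}\tilde{\mathbf v}_k-U_n,\qquad U_k=\mathbf v_k^T\mathbf C_k^{-1}\mathbf v_k. \tag{4.4}$$

Each of the three terms is the squared length of the projection of a block of errors onto the polynomials of degree at most $p$. The reflection $i\mapsto n+1-i$ preserves these polynomials. Reversing the errors therefore turns $L_k$ into $L_{n-k}$, and it turns (2.3) into (2.2) over the range $k<n/2$.

Thus the following lemmas apply to both halves of the sample. For the original errors, take $W=W_{1,n}$ and $N=\lfloor n/2\rfloor$. For the reversed errors, take $W=W_{2,n}$ and $N=\lceil n/2\rceil-1$.

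Let $Y(s)=\sum_{i\le s}\varepsilon_i$. By the Borel–Cantelli lemma, $\sup_{s\ge0}(1+s)^{\Delta-1/2}|W(s)-W(\lfloor s\rfloor)|$ is almost surely finite, and its law does not depend on $n$. Hence (2.2) gives

$$\sup_{s\le t}|Y(s)-W(s)|=\mathcal O_P(1)\,t^{1/2-\Delta}\quad\text{uniformly in }1\le t\le N. \tag{4.5}$$

**Lemma 4.1.** *For any sequence* $m=m(n)$ *with* $d\le m\le N$,

$$\max_{d\le k\le m}|L_k-U_k|=\mathcal O_P\big(\sqrt{m/n}\big).$$

**Proof.** By (4.4),

$$L_k-U_k=\mathbf v_k^T\tilde{\mathbf C}_k^{-1}(\mathbf v_k-2\mathbf v_n)+\mathbf v_n^T\tilde{\mathbf C}_k^{-1}\mathbf C_k\mathbf C_n^{-1}\mathbf v_n.$$

Here $|\mathbf v_n|=\mathcal O_P(\sqrt n)$ by (2.1), and $\max_{k\le m}|\mathbf v_k|=\mathcal O_P(\sqrt m)$ by (4.2) and (4.5). Clearly $|\mathbf C_k|\le Km$. Both inverses are $\mathcal O(1/n)$ uniformly in $k$, because $\mathbf C_n\ge\tilde{\mathbf C}_k\ge\tilde{\mathbf C}_N$ and $n^{-1}\tilde{\mathbf C}_N$ converges to the positive definite matrix $\int_{1/2}^1\mathbf h\mathbf h^T$. □

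**Lemma 4.2.** *Uniformly in* $d\le t\le N$,

$$\big|\sqrt{U_{\lfloor t\rfloor}}-\sqrt{Q(t)}\big|=\mathcal O_P(1)\,t^{-\Delta}.$$

**Proof.** Computing the projection with the regressors $\mathbf h(i/t)$ gives $U_{\lfloor t\rfloor}=|\mathbf H_t^{-1/2}\hat{\mathbf Z}(t)|^2$, where

$$\hat{\mathbf Z}(t)=t^{-1/2}\int_{(0,t]}\mathbf h(s/t)\,\mathrm dY(s),\qquad \mathbf H_t=\frac1t\sum_{i\le t}\mathbf h(i/t)\mathbf h(i/t)^T.$$

As a Riemann sum, $\mathbf H_t=\mathbf I+\mathcal O(1/t)$. Its first $d$ terms already form a positive definite matrix that is continuous in $t$. So $|\mathbf H_t^{-1/2}-\mathbf I|\le K/t$ for all $t\ge d$, and by (4.1) and (4.2),

$$\begin{aligned}\big|\sqrt{U_{\lfloor t\rfloor}}-\sqrt{Q(t)}\big|&\le K|\hat{\mathbf Z}(t)-\mathbf Z(t)|+Kt^{-1}|\mathbf Z(t)|\\&\le Kt^{-1/2}\sup_{s\le t}|Y(s)-W(s)|+Kt^{-3/2}\sup_{s\le t}|W(s)|.\end{aligned}$$

The first term is $\mathcal O_P(1)t^{-\Delta}$ by (4.5). The second is $\mathcal O_P(1)t^{-1/2}$ by the strong law of large numbers for $W$. □

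**Lemma 4.3.** *Let* $a=\lceil(\log n)^{1/\Delta}\rceil$ *and* $b=\lfloor n/\log n\rfloor$. *Then*

$$\max_{a\le k\le b}L_k=\sup_{a\le t\le b}Q(t)+o_P(1),\qquad \max_{k\in[d,a]\cup[b,N]}L_k=\mathcal O_P\big(\sqrt{\log\log n}\big).$$

**Proof.** On $[a,b]$, the error in Lemma 4.2 is $\mathcal O_P(1/\log n)$, while $\sup\sqrt Q=\mathcal O_P((\log n)^{1/4})$ by (4.3). Thus $U_{\lfloor t\rfloor}-Q(t)=o_P(1)$ uniformly there, and Lemma 4.1 with $m=b$ gives the first claim.

On $[d,a]\cup[b,N]$, (4.3) gives $\sup Q=\mathcal O_P(\sqrt{\log\log n})$. The second claim now follows from Lemma 4.2 and from Lemma 4.1 with $m=N$. □

## 5. Proofs of Theorems 2.1 and 2.2

Write $\tau=\tau_u$, $\mu=\mu(u)$ and $\kappa=d^2/2$. Negative powers of $\tau$ are zero if $\tau=\infty$. For $t\ge1$, let

$$A_t=\{Q(r)<u\text{ for all }1/t\le r\le1\}.$$

By scaling, $P(A_t)=P\{\tau>t\}$.

The vector $\mathbf G(1)$ is standard normal and $Q(1)=|\mathbf G(1)|^2$. Let $P_{\mathbf w}$ be the conditional law of $\mathbf G$ on $[0,1]$ given $\mathbf G(1)=\mathbf w$. Since $\mathbf G(r)-\mathbf C(r)\mathbf G(1)$ is uncorrelated with $\mathbf G(1)$, this is the law of

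$$\mathbf G(r)+\mathbf C(r)(\mathbf w-\mathbf G(1)),\qquad 0\le r\le1. \tag{5.1}$$

The first lemma is the exact identity announced in the introduction.

**Lemma 5.1.** *For all* $u>0$ *and* $t\ge1$,

$$\mathrm E[(t/\tau)^\kappa;\tau>t]=(2\pi)^{-d/2}e^{-u/2}\int_{|\mathbf w|<\sqrt u}P_{\mathbf w}(A_t)\,\mathrm d\mathbf w.$$

**Proof.** Evaluating the Gaussian integral and using (4.1), we find

$$M(r):=(2\pi)^{-d/2}\int_{\mathbb R^d}\exp\Big(\boldsymbol\theta^T\mathbf G(r)-\tfrac12\boldsymbol\theta^T\mathbf C(r)\boldsymbol\theta\Big)\,\mathrm d\boldsymbol\theta=r^{-\kappa}e^{Q(r)/2}.$$

For each $\boldsymbol\theta$ the integrand is a positive martingale, and $M(t)\le e^{u/2}$ on $\{\tau>t\}$. By Tonelli's theorem, $M(r)\mathbf 1\{\tau>t\}$, $r\ge t$, is therefore an integrable martingale, and it is continuous. Stopped at $\tau$, it is bounded by $e^{u/2}$ and converges to $\tau^{-\kappa}e^{u/2}\mathbf 1\{\tau>t\}$. Optional stopping and then scaling give

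$$e^{u/2}\,\mathrm E[(t/\tau)^\kappa;\tau>t]=\mathrm E[e^{Q(t)/2};\tau>t]=\mathrm E[e^{|\mathbf G(1)|^2/2};A_t].$$

Now condition on $\mathbf G(1)=\mathbf w$. The factor $e^{|\mathbf w|^2/2}$ cancels the exponential in the normal density, and $A_t$ forces $|\mathbf w|<\sqrt u$. □

The second lemma says that the conditioning has no effect in the limit.

**Lemma 5.2.** *Fix* $\mathbf z$ *with* $|\mathbf z|<1$ *and let* $\mathbf w=\sqrt u\,\mathbf z$. *Then*

$$\sup_{t\ge1}|P_{\mathbf w}(A_t)-P(A_t)|\to0\qquad(u\to\infty).$$

**Proof.** Put $\delta=u^{-2}$. Since $\mathbf C(r)\le\mathbf I$ for $r\le1$, the value of $\sqrt{Q(r)}$ computed from the path (5.1) is at most $\sqrt{Q(r)}+\sqrt{Q(1)}+|\mathbf w|$. Under both $P$ and $P_{\mathbf w}$, the probability that $Q$ reaches $u$ on $[\delta,1]$ is therefore at most

$$P\Big\{2\sup_{\delta\le r\le1}\sqrt{Q(r)}\ge(1-|\mathbf z|)\sqrt u\Big\}=\mathcal O(u^{-2}\log u),$$

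by (4.3) and Markov's inequality. So, uniformly in $t$, we may replace $A_t$ by the event that $Q<u$ on the possibly empty interval $[1/t,\delta]$.

That event depends only on $\mathbf G$ restricted to $[0,\delta]$. The increment $\mathbf G(1)-\mathbf G(\delta)$ is independent of this restriction and is centered normal with covariance $\boldsymbol\Sigma=\mathbf I-\mathbf C(\delta)$. By Bayes' formula, the density of $P_{\mathbf w}$ with respect to $P$ on such events is

$$D=(\det\boldsymbol\Sigma)^{-1/2}\exp\Big(\tfrac12|\mathbf w|^2-\tfrac12(\mathbf w-\mathbf G(\delta))^T\boldsymbol\Sigma^{-1}(\mathbf w-\mathbf G(\delta))\Big).$$

Here $\boldsymbol\Sigma=\mathbf I+\mathcal O(u^{-2})$, $|\mathbf G(\delta)|=\mathcal O_P(u^{-1})$ and $|\mathbf w|\le\sqrt u$. Thus $D\to1$ in probability. As $\mathrm ED=1$, we conclude that $\mathrm E|D-1|=2\mathrm E(1-D)^+\to0$, which proves the lemma. □

**Proof of Theorem 2.2.** The ball $\{|\mathbf w|<\sqrt u\}$ has volume $(\pi u)^{d/2}/\Gamma(d/2+1)$. Multiplied by $(2\pi)^{-d/2}e^{-u/2}$, this is exactly $\mu/\kappa$. Put $\zeta=\log\tau$, and substitute $t=e^s$ and $\mathbf w=\sqrt u\,\mathbf z$ in Lemma 5.1. Lemma 5.2 and bounded convergence give

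$$\mathrm E[e^{-\kappa(\zeta-s)};\zeta>s]=\frac\mu\kappa\big(P\{\zeta>s\}+o(1)\big)\quad\text{uniformly in }s\ge0.$$

Fix $\lambda>0$, multiply by $\kappa\lambda e^{-\lambda\mu s}$ and integrate over $s\ge0$. The result is

$$\frac{\kappa\lambda}{\kappa-\lambda\mu}\big(\mathrm Ee^{-\lambda\mu\zeta}-\mathrm Ee^{-\kappa\zeta}\big)=1-\mathrm Ee^{-\lambda\mu\zeta}+o(1).$$

As $u\to\infty$, we have $\mu\to0$, and $\zeta\to\infty$ almost surely because $Q$ is continuous. Hence

$$\mathrm Ee^{-\lambda\mu\zeta}\to\frac1{1+\lambda}.$$

This is the Laplace transform of the standard exponential law, so the continuity theorem gives the first assertion. The second follows because $\sup_{1\le t\le T}Q(t)<u$ if and only if $\mu\zeta>\mu\log T$. □

**Proof of Theorem 2.1.** Take $a$ and $b$ as in Lemma 4.3, and let $\xi_{n,j}$ be $\sup_{a\le t\le b}Q(t)$ computed from $W_{j,n}$, $j=1,2$. These two variables are independent, and each has the law of $\sup_{1\le t\le b/a}Q(t)$. We have $\log(b/a)\sim\log n$ and, by (2.4),

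$$\mu(x+g(n))\sim\frac d{\Gamma(d/2)}(\log\log n)^{d/2}\cdot\frac{e^{-x/2}}{\log n\,(\log\log n)^{d/2}}\cdot\frac{\Gamma(d/2)}d=\frac{e^{-x/2}}{\log n}.$$

Theorem 2.2 therefore gives, for every $x$,

$$P\{\xi_{n,j}<x+g(n)\}\to\exp(-e^{-x/2}),\qquad j=1,2.$$

In particular, $\xi_{n,j}/\log\log n\to2$ in probability. Applying Lemma 4.3 to both halves of the sample, we see that the outer ranges do not contribute and that

$$T_n=\max\{\xi_{n,1},\xi_{n,2}\}+o_P(1).$$

Independence and the continuity of the limit law complete the proof. □
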